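# The antipodal problem for Poisson-type integral equations: existence beyond the pinching constant $2^{1/n}$, and failure of local flatness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du, Jin and Yang solved a conformally invariant integral equation on $\mathbb S^{n-1}$ for antipodally symmetric $K$ with $\max K/\min K<2^{1/n}$, and asked whether local flatness of $K$ would suffice instead. We replace $2$ by a larger constant independent of $n$, although $2^{1/n}$ turns out to be the exact threshold for maximizers. We answer their question negatively in every dimension. We also show that the optimal pinching constant is at most $C^{1/n}$.

## 1. Introduction

Call $(n,a)$ *admissible* if $n\ge2$ and $2-n<a<1$. Let $B\subset\mathbb R^n$ be the unit ball, $S=\partial B$, and $\sigma$ the normalized surface measure. Put
$$\alpha=\frac{n+a-2}2,\quad \beta=\frac{n-a}2,\quad p=\frac{n-1}\alpha,\quad q=\frac n\alpha,\quad \gamma=\frac1{p-1}=\frac\alpha\beta,\quad\tau=\frac1\beta .$$
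With $c_{n,a}^{-1}=\int_{\mathbb R^{n-1}}(1+|y|^2)^{-\beta}dy$, define
$$P(\eta,\xi)=2^{a-1}c_{n,a}\frac{(1-|\xi|^2)^{1-a}}{|\xi-\eta|^{n-a}},\qquad \mathcal Pv(\xi)=\int_SPv\,ds_\eta,\qquad \mathcal TF(\eta)=\int_BPF\,d\xi .$$
A *weight* is a positive function $K\in C^1(S)$ that is even: $K(-\eta)=K(\eta)$. We study positive continuous solutions of
$$Kv^{p-1}=\mathcal T\big[(\mathcal Pv)^{q-1}\big]\quad\text{on }S.\tag{1}$$

### Known results

For $a=0$, equation (1) comes from the isoperimetric problem of Hang, Wang and Yan [HWY], who found a Kazdan–Warner obstruction. That obstruction excludes no even $K$.

Xiong [X] solved (1) for $a=0$ under the global flatness condition $K(\eta)-K(\eta_0)\le\delta|\eta-\eta_0|^s$ on $S$. Here $\eta_0$ is a minimum point, $s>n-1$, and $\delta=\delta(n,s)$ is small.

Du, Jin and Yang [DJY, Theorem 1.1] solved (1) for all admissible $(n,a)$ when
$$\max K/\min K<2^{1/n}.$$
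They wrote: "We do not know whether a local flatness condition would be sufficient."

To my knowledge these are the best existence results, and no weight without a solution was known. The later papers [FPR, YZ] treat stability of the underlying inequality, where $K$ is constant.

### New results

**Theorem 1.** For every $a<1$ there is $c_a>2$, independent of $n$, with the following property. If $(n,a)$ is admissible and $K$ is a weight with $\max K/\min K\le c_a^{1/n}$, then (1) has an even, positive, Hölder continuous solution.

**Theorem 2.**

(a) For every admissible $(n,a)$ there is a $C^\infty$ weight $K$ for which (1) has no solution, even or not. It equals its minimum on two antipodal caps, and $K-\min K$ vanishes to infinite order at every minimum point.

(b) For every $a<1$ there is $C_a<\infty$ such that, for every admissible $n$, some $C^\infty$ weight with $\max K/\min K\le C_a^{1/n}$ admits no solution.

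Let $\Lambda(n,a)$ be the supremum of all $L$ such that (1) is solvable for every weight with $\max K/\min K\le L$. Then
$$2<c_a\le\Lambda(n,a)^n\le C_a<\infty\qquad\text{for all admissible }n .$$
So Theorem 1 is optimal up to the value of $c_a$. I do not compute $c_a$ or $C_a$, and the exact value of $\Lambda$ remains open.

To discuss maximizers, let $\nu$ be the probability measure on $B$ proportional to $(\mathcal P1)^qd\xi$, and put $Ev=\mathcal Pv/\mathcal P1$. Norms on $S$ and $B$ refer to $\sigma$ and $\nu$. The solutions in [X, DJY] are maximizers for
$$\Theta(K)=\sup\Big\{\|Ev\|_q^p\Big/\int K|v|^pd\sigma:\ 0\ne v\in L^p(S)\text{ even}\Big\}.$$

**Theorem 3.** Let $(n,a)$ be admissible.

(a) If a weight satisfies $\big(\int K^{-\gamma}d\sigma\big)^{-1/\gamma}\le2^{1/n}\min K$, then $\Theta(K)$ is attained and (1) has an even solution. This holds in particular if $\int K\,d\sigma\le2^{1/n}\min K$, however large $\max K$ is.

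(b) For every $M>2^{1/n}$ there is a $C^\infty$ weight with $\max K/\min K=M$ for which $\Theta(K)$ is not attained.

By (b), Theorem 1 cannot be obtained by maximizing.

### Quoted results

In the normalization above, we use three facts.

* **(F1)** [C] $\|Ev\|_q\le\|v\|_p$ for all $v\in L^p(S)$.
* **(F2)** [DJY, Theorem 2.3] If $K\in C^1$ is positive, every nonnegative nonzero $L^p$ solution of (1) is positive and Hölder continuous.
* **(F3)** [DJY, Proposition 4.1] If $K$ is a weight and $\Theta(K)>2^{-1/n}/\min K$, then $\Theta(K)$ is attained, and a multiple of a maximizer solves (1).

By (F2), Theorem 2 also excludes nonnegative nonzero $L^p$ solutions.

## 2. Preliminaries and proof of Theorem 3(a)

Primes on exponents denote Hölder conjugates. Note that
$$0<\alpha<\beta,\qquad q-p=1/\alpha,\qquad (q-1)\gamma=1+\tau,\qquad p'=1+\gamma .$$
Unless stated otherwise, $c$ and $C$ are positive constants depending on $n,a$.

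The function $\mathcal P1$ is radial and bounded above and below by positive constants. Also $P\le C(1-|\xi|)^{1-n}$ and $P(\eta,\rho\omega)=P(\omega,\rho\eta)$. Hence
$$|\mathcal Pv(\xi)|\le C(1-|\xi|)^{-(n-1)/r}\|v\|_r,\qquad \mathcal T\big[f(1-|\xi|)\big]\le C\int_0^1f\quad(f\ge0).\tag{2}$$
By Schur's test, $\mathcal P$ and $\mathcal T$ are bounded on every $L^r$.

The operator $\mathcal T:L^\infty\to C(S)$ is compact, because $\eta\mapsto P(\eta,\cdot)\in L^1(B)$ is continuous. The operator $\mathcal T:L^{q'}\to L^1$ is compact, because the region $|\xi|>1-\varepsilon$ contributes an operator of norm $O(\varepsilon^{1/q})$.

Both $E$ and its adjoint $E^*F=c\,\mathcal T[(\mathcal P1)^{q-1}F]$ preserve positivity and fix $1$. After multiplying $v$ by a constant, (1) reads $Kv^{p-1}=E^*[(Ev)^{q-1}]$. Jensen's inequality, (F1) and duality give
$$\|Eg\|_{rq/p}\le\|g\|_r\quad(r\ge p),\qquad \|E^*F\|_{sp'/q'}\le\|F\|_s\quad(s\ge q').\tag{3}$$

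If $Y$ is a spherical harmonic of degree $j$, then $EY(\rho\omega)=m_j(\rho)Y(\omega)$, where
$$1=m_0>m_1>m_2>\dots>0\qquad(0<\rho<1).\tag{4}$$
Indeed, $|\rho\omega-\eta|^{-2\beta}=\Gamma(\beta)^{-1}\int_0^\infty s^{\beta-1}e^{-s(1+\rho^2)}e^{2\rho s\,\omega\cdot\eta}ds$. The Funk–Hecke eigenvalues of $e^{x\omega\cdot\eta}$ are $(2\pi)^{n/2}x^{1-n/2}I_{j+n/2-1}(x)$, and these are positive and strictly decreasing in $j$. It follows that $E$ is injective and that $E^*EY=\ell_jY$, with $\ell_j=\int m_j^2\,d\nu$ strictly decreasing.

**Proof of Theorem 3(a).** Constant $K$ is covered by (F1). Otherwise take $v=K^{-\gamma}$, so that $Kv^p=v$. Since $Ev$ is not constant, $\|Ev\|_q>\int Ev\,d\nu=\int v\,d\sigma$. Hence
$$\Theta(K)>\Big(\int K^{-\gamma}d\sigma\Big)^{p-1}\ge 2^{-1/n}/\min K,$$
and (F3) applies. The last assertion follows from Jensen's inequality. ∎

## 3. Proof of Theorem 1

If Theorem 3(a) does not apply and $\max K/\min K$ is only slightly above $2^{1/n}$, then $K$ is close to its maximum on most of $S$. We treat this case by degree theory, with estimates uniform in $n$.

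**In this section $c,C$ depend only on $a$.** For fixed $a$, the exponent $q$ is bounded over admissible $n$. Moreover $1/n\le\tau\le4/n$ and $0<p-2<q-2\le C\tau$.

Spectral gaps in a fixed dimension appear in [FPR, YZ]. We need a uniform one.

**Lemma 4.** For even $\phi\in L^2(S)$, $\ \|\phi-(1+\tau)E^*E\phi\|_2\ge c\tau\|\phi\|_2$.

*Proof.* By conformal invariance, $v_t=(\cosh t-\eta_n\sinh t)^{-\alpha}$ satisfies $v_t^{p-1}=E^*[(Ev_t)^{q-1}]$. Expand both sides using
$$(\cosh t-\eta_n\sinh t)^{-b}=1+bt\eta_n+\tfrac12t^2\big(b(b+1)\eta_n^2-b\big)+O(t^3),$$
together with $(q-1)\alpha=\beta+1$ and $(q-2)\alpha=2-a$.

The terms of order $t$ give $\ell_1=\beta/(\beta+1)=1/(1+\tau)$. The degree-two components of order $t^2$ give
$$\beta=(\alpha+1)\ell_2+(2-a)\int m_1^2m_2\,d\nu .$$
By (4), $m_1^2m_2\ge m_1^2+m_2^2-1$. Therefore $(\beta+2)\ell_2\le\beta+\frac{2-a}{\beta+1}$, that is,
$$\ell_1-\ell_2\ge\frac{\alpha-1}{(\beta+1)(\beta+2)} .$$
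So $\ell_1-\ell_2\ge c\tau$ when $\alpha\ge2$. For the finitely many remaining $n$, use $\ell_1>\ell_2$. Since $\ell_0=1$, we get $|1-(1+\tau)\ell_j|\ge c\tau$ for every $j\ne1$. ∎

**Lemma 5.** Let $r=4q$. Suppose $h,y\in C(S)$ are even, $0\le h\le2$, $y>0$, and
$$y=(1+\tau h)\,E^*\big[(Ey^\gamma)^{q-1}\big].\tag{5}$$
If $\Delta:=\|y-1\|_r\le e^{-4}/2$, then $\Delta\le C_0\Delta^2+C_0\|h\|_r$, with $C_0=C_0(a)$.

*Proof.* Put $v=y^\gamma$ and $\phi=v-1$. Then $|\phi|\le|y-1|$, so $\|\phi\|_r\le\Delta$.

*Negative part.* Jensen's inequality gives $v\ge(E^*Ev)^{1+\tau}\ge1+(1+\tau)E^*E\phi$. Thus $\phi_-\le(1+\tau)E^*E\phi_-$, and (3) yields $\|\phi_-\|_{rq/p}\le(1+\tau)\|\phi_-\|_r$. We also have the interpolation inequality
$$\|\phi_-\|_r\le\|\phi_-\|_1^\vartheta\|\phi_-\|_{rq/p}^{1-\vartheta},\qquad\vartheta=\frac1{rn-n+1}.$$
Hence $\|\phi_-\|_r\le(1+\tau)^{rn}\|\phi_-\|_1$. As $(y-1)_-\le(p-1)\phi_-$,
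$$\|(y-1)_-\|_r\le C\|\phi\|_2 .$$

*Positive part.* Let $g=(y-1)_+$ and $d=\|g\|_r$, and assume $d>0$. Put $z=Eg/d$ and $s=rq'/p'\in[2,r]$. Since $s(1+\tau)=rq/p$, (3) gives $\|z\|_{s(1+\tau)}\le1$. Next,
$$(Ey^\gamma)^{q-1}\le(1+dz)^{1+\tau}\le1+(1+\tau)\,dz\,(1+dz)^\tau .$$
So (5) and (3) imply
$$d\le\tau\|h\|_r+e^{3\tau}d\,\|z(1+dz)^\tau\|_s .\tag{6}$$
With $L=e^4$ we have, pointwise,
$$z^s(1+dz)^{\tau s}\le L^{-\tau s}z^{s(1+\tau)}+C\tau z .$$
For $z\ge2L$ this holds because $1+dz\le z/L$. For $z\le2L$ it holds because
$$(1+dz)^{\tau s}-(z/L)^{\tau s}\le2^{\tau s}\tau s\log(2L/z)$$
and $z^{s-1}\log(2L/z)$ is bounded there.

Integrating and using concavity of the $s$-th root, we get $\|z(1+dz)^\tau\|_s\le e^{-4\tau}+C\tau\|g\|_1/d$. Then (6) gives $(1-e^{-\tau})d\le\tau\|h\|_r+C\tau\|g\|_1$. Finally, $g\le(p-1)\phi_+v^{p-2}$ gives $\|g\|_1\le C\|\phi\|_2$. Together with the negative part, this proves
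$$\Delta\le C\|\phi\|_2+C\|h\|_r .\tag{7}$$

*Linearization.* For $b\ge1$ and $x\ge-1$, Taylor's formula with integral remainder gives
$$|(1+x)^b-1-bx|\le b(b-1)x^2(1+|x|)^{b-1}.$$
Apply this in (5) with $(b,x)=(p-1,\phi)$ and $(b,x)=(q-1,E\phi)$. In both cases $b-1\le C\tau$. By Hölder's inequality,
$$\|(p-1)\phi-(q-1)E^*E\phi\|_2\le C\tau\Delta^2+C\tau\|h\|_r .$$
Lemma 4 gives $\|\phi\|_2\le C\Delta^2+C\|h\|_r$. Insert this in (7). ∎

**Proof of Theorem 1.** Let $c_a\in(2,3]$ be chosen below. Normalize $\max K=1$, so that $K\ge c_a^{-1/n}$. By Theorem 3(a) we may assume
$$\int K\,d\sigma>2^{1/n}\min K\ge(2/c_a)^{1/n}.$$
Define $h$ by $1/K=1+\tau h$. Then $0\le h\le\beta(3^{1/n}-1)\le2$, and
$$\|h\|_1\le3^{1/n}\beta\int(1-K)\,d\sigma\le2\log(c_a/2).$$
Put $\varepsilon=\min\{e^{-4}/2,\,1/(2C_0)\}$. Since $r$ is bounded in terms of $a$, we can fix $c_a>2$, independent of $n$, so that $2C_0\|h\|_r<\varepsilon$.

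On the space of even continuous functions consider the compact homotopy
$$\Psi_t(y)=(1+t\tau h)E^*\big[(E|y|^\gamma)^{q-1}\big],\qquad0\le t\le1 .$$
Let $y$ be a fixed point with $\|y-1\|_r\le\varepsilon$. It is nonzero, hence positive. Lemma 5 gives
$$\|y-1\|_r\le2C_0t\|h\|_r<\varepsilon .$$

Such fixed points are also uniformly bounded. Put $v^*=\max y^\gamma$ and choose $s_0$ with $1/\alpha<s_0<\min\{q-1,\,r/(n-1)\}$. By (2),
$$(v^*)^{p-1}\le C(n,a)\,(v^*)^{q-1-s_0}\int_0^1x^{-s_0(n-1)/r}dx .$$
Since $q-1-s_0<p-1$, it follows that $\|y\|_\infty<R$ for some $R=R(n,a)$.

Thus the Leray–Schauder degree of $I-\Psi_t$ on $\{\|y-1\|_r<\varepsilon,\ \|y\|_\infty<R\}$ is independent of $t$. At $t=0$ the only fixed point in this set is $y=1$. By Lemma 4, $\Psi_0'(1)=(1+\tau)E^*E$ has no eigenvalue $1$ on even functions, so the degree is $\pm1$. Hence $\Psi_1$ has a positive fixed point $y$, and a multiple of $y^\gamma$ solves (1). Hölder continuity follows from (F2). ∎

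## 4. Symmetry of all solutions

From now on $K(\eta)=K_0(|\eta_n|)$ is a smooth weight, with $K_0$ nonincreasing and nonconstant. We use moving spheres in integral form, as in [L, CLO]. The strategy of proving symmetry first and nonexistence afterwards goes back to Bianchi [B] for scalar curvature.

**Lemma 6.** Let $v$ solve (1). Put $w=Kv^{p-1}$ and $U=\big(\frac{1-|\xi|^2}2\big)^\alpha\mathcal Pv$. Then:

1. $v$ depends only on $\eta_n$;
2. on each hemisphere, $|\eta_n|^\beta w$ is nondecreasing in $|\eta_n|$;
3. $\sup_BU$ equals the supremum of $U$ on the $e_n$-axis.

*Proof.* Fix a unit vector $e\perp e_n$ and $0<r<\pi/2$. Let $\iota=\iota_r$ be inversion in the sphere with center $e/\cos r$ and radius $\tan r$, and let $J$ be its conformal factor. It preserves $B$. Let $D\subset S$ and $\Omega\subset B$ be the parts inside that sphere. Since $(\iota\xi)_n=J(\xi)\xi_n$ and $J>1$ on $D$, we have $K\circ\iota\le K$ on $D$.

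This inequality is strict somewhere. Let $z_0>0$ be the least point with $K_0(z_0)=K_0(1)$, and take $\eta=\iota\big(z_0e_n-\sqrt{1-z_0^2}\,e\big)\in D$. Then $|\eta_n|<z_0$, so $K(\eta)>K(\iota\eta)$.

Write $\mathcal V=\mathcal Pv$ and set
$$v_\iota=J^\alpha v\circ\iota,\qquad\mathcal V_\iota=J^\alpha\mathcal V\circ\iota,\qquad w_\iota=J^\beta w\circ\iota .$$
The identity $P(\iota\eta,\iota\xi)=J(\eta)^{-\beta}J(\xi)^{-\alpha}P(\eta,\xi)$ gives
$$\mathcal V-\mathcal V_\iota=\int_D\tilde P\,(v-v_\iota)\,ds,\qquad w-w_\iota=\int_\Omega\tilde P\,(\mathcal V^{q-1}-\mathcal V_\iota^{q-1})\,d\xi,\tag{8}$$
where $\tilde P(\eta,\xi)=P(\eta,\xi)-J(\eta)^\beta P(\iota\eta,\xi)$. On $D\times\Omega$ we have $|\xi-\iota\eta|^2>J(\eta)|\xi-\eta|^2$, and so $0<\tilde P\le P$.

Let $f=(w-w_\iota)_+1_D$. In this paragraph constants may depend on $v$ and $K$, but not on $\iota$. On $D$,
$$v-v_\iota\le K^{-\gamma}(w^\gamma-w_\iota^\gamma)\le K^{-\gamma}w^{\gamma-1}f\le Cf .$$
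As $\mathcal V$ is bounded, (8) gives $f\le C\,\mathcal T\mathcal Pf$. By (F1),
$$\|f\|_q\le C\|f\|_p\le C\,\sigma(f>0)^{1/p-1/q}\|f\|_q .$$
So there is $\delta_0>0$ such that $\sigma(f>0)<\delta_0$ forces $f=0$.

The set of $r$ with $f=0$ therefore contains all small $r$, and it is closed in $(0,\pi/2)$. It is also open. Indeed, if $f=0$, then $v\le v_\iota$ on $D$, strictly somewhere, so (8) gives $w<w_\iota$ throughout $D$. By continuity, $\sigma(f>0)<\delta_0$ for nearby radii. Hence, for all $e$ and $r$,
$$w\le w_\iota\ \text{ on }D,\qquad\mathcal V\le\mathcal V_\iota\ \text{ on }\Omega .$$

As $r\to\pi/2$, the map $\iota$ tends to reflection in $e^\perp$. Using both $e$ and $-e$ proves statement 1.

The two inequalities say that $|\eta_n|^\beta w$ and $U$ do not decrease when $\iota$ is applied to a point inside the sphere of inversion. Let $\xi=(\xi',\xi_n)\in\bar B$ lie neither on the axis nor on the equator of $S$, and take $e=(\xi'/|\xi'|,0)$. Increase $r$ from the value at which $\iota_r\xi=\xi$ up to $\pi/2$. Then $\xi$ lies inside the sphere of inversion, and $\iota_r\xi$ moves continuously in the $(e,e_n)$-plane from $\xi$ to $(-\xi',\xi_n)$. Its last coordinate keeps its sign, and it crosses the axis. This proves statements 2 and 3. ∎

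## 5. Cylindrical coordinates and a localized identity

Pass to the half-space by the Möbius map of [DJY], under which the poles correspond to $0$ and $\infty$. The kernel becomes $c_{n,a}x_n^{1-a}|x-y|^{a-n}$. Write $x=e^t(\omega\cos\theta,\sin\theta)$ with $\omega\in\mathbb S^{n-2}$ and $0<\theta\le\pi/2$. On the boundary, $\eta_n=-\tanh t$.

Regard $K$ and a solution $v$ as functions of $t$, and put $u=v/\cosh^\alpha t$. Equation (1) becomes
$$W:=Ku^{p-1}=\int k_\theta*F_\theta\,d\mu(\theta),\qquad F_\theta=V_\theta^{q-1},\qquad V_\theta=k_\theta*u.\tag{9}$$
Here $d\mu=\cos^{n-2}\theta\,d\theta$ on $(0,\pi/2)$, and
$$k_\theta(t)=c_{n,a}\sin^{1-a}\theta\int_{\mathbb S^{n-2}}(2\cosh t-2\omega_1\cos\theta)^{-\beta}d\omega ,$$
with counting measure when $n=2$. The function $V_\theta$ is $|x|^\alpha$ times the half-space extension, and $U=\sin^\alpha\theta\;V_\theta$.

The kernel $k_\theta$ is even and decreasing in $|t|$. Since the half-space extension of $1$ is $1$,
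$$\int k_\theta(t)\cosh\alpha t\,dt=1 .\tag{10}$$
In particular $\int k_\theta\le1$ and $k_\theta*e^{\alpha|\cdot|}\le2e^{\alpha|\cdot|}$. Likewise, $u$ and $V_\theta$ are $O(e^{-\alpha|t|})$, uniformly in $\theta$.

From $1-\omega_1\cos\theta\asymp\theta^2+|\omega-e_1|^2$ we get
$$k_\theta(t)\asymp\theta^{1-a}e^{-\beta|t|}\min\{1,|t|+\theta\}^{a-2},\qquad|k_\theta'(t)|\le\frac{Ck_\theta(t)}{\min\{1,|t|+\theta\}} .\tag{11}$$
Consequently, for all $t'\in\mathbb R$,
$$k_\theta(t)\le C_\varepsilon e^{\beta(|t'|-|t|)}k_\theta(t')\qquad\text{if }|t|+\theta\ge\varepsilon .\tag{12}$$

By Lemma 6, $|\sinh t|^\beta W(t)$ is nondecreasing in $|t|$ on each half-line. Therefore
$$W\ge cW(t)\ \text{ on }\ I_t:=\{s:\ st>0,\ |t|+1\le|s|\le|t|+2\},\qquad|t|\ge1 .\tag{13}$$

The next lemma localizes the Kazdan–Warner identity of [HWY], in the manner of a virial identity.

**Lemma 7.** Let $\chi$ be smooth, with $\chi$ and $\chi'$ bounded, and set
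$$\mathcal C=\int d\mu\iint(\chi(s)-\chi(t))\,k_\theta'(t-s)F_\theta(t)u(s)\,ds\,dt .$$
Then
$$\mathcal C=\int\Big(\frac{\chi'K}{p'}-\frac{\chi K'}p\Big)u^p\,dt+\frac1q\int d\mu\int\chi'V_\theta^q\,dt .\tag{14}$$

*Proof.* We first check regularity, with constants depending on $u$ and $K$. By (11), $\int|k_\theta'||t|^b\,dt\le C\theta^{b-1}$ for $0\le b<1$. Put $W_\theta=k_\theta*F_\theta$. Then $|W_\theta|\le C$ and $|W_\theta'|\le C/\theta$, so $W\in C^{1/2}(\mathbb R)$.

Hence $u$ and $F_\theta$ are bounded in $C^{\gamma/2}(\mathbb R)$. As $\int k_\theta'=0$, this improves the bound to $|W_\theta'|\le C\theta^{\gamma/2-1}$. So $W$ and $u$ are $C^1$, and $W'=\int W_\theta'\,d\mu$ is bounded.

Fubini's theorem for each fixed $\theta$ now gives
$$\mathcal C=-\int\chi uW'\,dt-\int d\mu\int\chi F_\theta V_\theta'\,dt .$$
Use $uW'=\frac1{p'}(Ku^p)'+\frac1pK'u^p$ and $F_\theta V_\theta'=\frac1q(V_\theta^q)'$, and integrate by parts. ∎

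## 6. Proofs of Theorems 2(a) and 3(b)

For $T\ge1$ and $M\ge2^{1/n}$, let $K_{T,M}$ be any smooth even function of $t$, nonincreasing in $|t|$, such that
$$K_{T,M}=M\ \text{ for }|t|\le T,\qquad K_{T,M}=1\ \text{ for }|t|\ge T+1 .$$
On $S$ this is a smooth weight with the flatness stated in Theorem 2(a). In the next two lemmas, constants depend only on $n,a,A$, and not on $T$ or $M$.

**Lemma 8.** If $u$ solves (9) with $K\ge1$ and $u\le A$, then $W(s)\le Ce^{\beta|s-s_0|}W(s_0)$ for all $s,s_0$.

*Proof.* Let $H=\sup_sW(s)e^{-\beta|s-s_0|}<\infty$. Then $u\le W^\gamma\le H^\gamma e^{\alpha|\cdot-s_0|}$. By (10),
$$F_\theta\le A^{q-p}V_\theta^{p-1}\le CHe^{\beta|\cdot-s_0|}.$$
In the integral defining $W(s)$, the region $|t-s|+\theta<\varepsilon$ therefore contributes at most $C\varepsilon He^{\beta|s-s_0|}$. By (12), the rest contributes at most $C_\varepsilon e^{\beta|s-s_0|}W(s_0)$. Thus $H\le C\varepsilon H+C_\varepsilon W(s_0)$. Take $\varepsilon$ small. ∎

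**Lemma 9.** Given $A$, there are $T_0,\varepsilon_0>0$ with the following property. If $T\ge T_0$ and $K=K_{T,M}$, then no solution satisfies both $u\le A$ on $\mathbb R$ and $u\le\varepsilon_0$ on $[-T,T]$.

*Proof.* Suppose $u$ is such a solution. Put $m=W(0)>0$ and $\varepsilon=\max_{[-T,T]}u$.

*Step 1: $W(\pm T)\le Cm$.* In Lemma 7 take $\chi$ odd and nondecreasing, with $\chi=1$ on $[1,\infty)$. By (11), the integrand of $\mathcal C$ is at most $Ck_\theta(t-s)F_\theta(t)u(s)$. By Lemma 8, the region $|s|\le2$ contributes at most $C\int_{-2}^2uW\le Cm^{p'}$.

If $|s|>2$ and $\chi(t)\ne\chi(s)$, then $|t-s|\ge\max\{1,|t|+|s|-2\}$. So (12) gives $k_\theta(t-s)\le Ce^{-\beta|s|}k_\theta(t)$. This region therefore contributes at most
$$Cm\int e^{-\beta|s|}u\,ds\le Cm^{1+\gamma}\int e^{-(\beta-\alpha)|s|}ds\le Cm^{p'} .$$

The terms of (14) containing $\chi'$ are nonnegative. Using Lemma 8 on the two transition intervals, we obtain
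$$Cm^{p'}\ge\int|K'|K^{-p'}W^{p'}dt\ge c\big(W(T)^{p'}+W(-T)^{p'}\big)\int_1^{2^{1/n}}x^{-p'}dx .$$

*Step 2: $m\ge c$.* Step 1 and Lemma 8 give $u(s)\le\varepsilon+Cm^\gamma e^{\alpha(|s|-T)}$ on $\mathbb R$. By (10), $V_\theta\le C(\varepsilon+m^\gamma)$ on $[-T,T]$.

For $|s|\le T<t$ we have $k_\theta(t-s)\le Ce^{-\beta(T-s)}k_\theta(t-T)$. This follows from monotonicity if $T-s\le1$, and from (12) otherwise. The region $t<-T$ is symmetric. So (9) and Step 1 give
$$W(s)\le Cme^{-\beta(T-|s|)}+C\varepsilon^{q-1}+Cm^{1+\tau},\qquad|s|\le T .\tag{15}$$
Since $m\le C$ and $u^{p-1}\le W$, this implies $\varepsilon^{p-1}\le Cm+C\varepsilon^{q-1}$. For small $\varepsilon_0$ we get $\varepsilon\le Cm^\gamma$. Now (15) at $s=0$ reads
$$m\le Ce^{-\beta T}m+Cm^{1+\tau}.$$
Hence $m\ge c$ once $T_0$ is large.

*Step 3.* We have $u\le\varepsilon_0+Ae^{\alpha(|\cdot|-T)}$ and $F_\theta\le A^{q-2}V_\theta$. Applying (10) twice gives $m\le C(\varepsilon_0+e^{-\alpha T})$. For small $\varepsilon_0$ and large $T_0$, this contradicts Step 2. ∎

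We shall also use the identity
$$\int_0^\infty\min\{X,Y\theta^{-\alpha}\}^{q-1}d\theta=(1+\tau)\,Y^{1/\alpha}X^{p-1},\qquad X,Y>0 .\tag{16}$$

**Proof of Theorem 2(a).** Let $u$ be a solution for $K_{T,M}$, and let $u^*=\max u$. Here constants depend only on $n,a$. On the axis, $U$ equals
$$U_0(t):=V_{\pi/2}(t)=c\int\cosh^{-\beta}(t-s)\,u(s)\,ds ,$$
so $U_0(t)\le e^{\beta|t-t'|}U_0(t')$. By (11), $V_\theta\asymp U_0$ for $\theta\ge\pi/4$. Hence (9) gives $W\ge cU_0^{q-1}$.

Let $|t|\ge T$. Then $K=1$ on $I_t$, so
$$U_0(t)\ge c\min_{I_t}u=c\min_{I_t}W^\gamma\ge cU_0(t)^{1+\tau}.$$
Thus $U_0(t)\le C$. By (13), also $u(t)\le W(t)^\gamma\le C\min_{I_t}u\le CU_0(t)$. So there is $A=A(n,a)$ with
$$u(t)\le A\qquad\text{for }|t|\ge T .$$

It follows too that $U_0\le Ce^{\beta T}$ on $\mathbb R$. By Lemma 6, $U\le Ce^{\beta T}$ on $B$. Therefore $V_\theta\le\min\{u^*,Ce^{\beta T}\theta^{-\alpha}\}$, and (9) and (16) give
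$$Mu^{p-1}\le Ce^{\beta T/\alpha}(u^*)^{p-1}\qquad\text{on }[-T,T].$$
Fix $T\ge T_0(A)$, and then take $M$ large. The last inequality first shows that $u^*$ is attained outside $[-T,T]$, so $u^*\le A$. It then gives $u\le\varepsilon_0(A)$ on $[-T,T]$. This contradicts Lemma 9. ∎

**Proof of Theorem 3(b).** Fix $M>2^{1/n}$. Suppose that $\Theta(K_j)$ is attained for $K_j=K_{T_j,M}$, where $T_j\to\infty$. Choose maximizers $v_j\ge0$ with $\int K_jv_j^p\,d\sigma=1$.

By (F1), $\Theta(K_j)\le1$. For a lower bound, take the functions $v_t$ from Lemma 4, which satisfy $\|v_t\|_p=\|Ev_t\|_q=1$. Then $\|E(v_t+v_{-t})\|_q^q\ge2$, and $\int K_j(v_t+v_{-t})^pd\sigma\to2$ as $t\to\infty$. So $\Theta(K_j)\ge2^{-1/n}$.

*Step 1: the mass leaves the plateau.* This is a concentration-compactness argument. The Euler–Lagrange equation is
$$\Theta(K_j)^{q/p}K_jv_j^{p-1}=E^*[(Ev_j)^{q-1}].$$
The operator $E^*:L^{q'}\to L^1$ is compact, and $K_j\to M$ almost everywhere. So along a subsequence $v_j\to v$ almost everywhere, and hence in $L^1$. Put $g_j=v_j-v$. We claim that
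$$\|Eg_j\|_q^p\le2^{-1/n}\|g_j\|_p^p+o(1).\tag{17}$$

We may assume that the measures $|g_j|^p\sigma$ converge weakly. Choose a hyperplane through $0$ that is null for the limit. It splits $S$ and $B$ into halves $S^\pm$ and $B^\pm$. Then $E(g_j1_{S^-})\to0$ in $L^q(B^+)$. Indeed, the part of $g_j$ near the hyperplane is small in $L^p$, while on the rest of $S^-$ the kernel is bounded and $g_j\to0$ in $L^1$. Evenness and (F1) give $\|Eg_j\|_q^q\le2\|g_j1_{S^+}\|_p^q+o(1)$, which is (17).

Since $Eg_j\to0$ pointwise, the Brezis–Lieb lemma [BL], subadditivity of $x^{p/q}$, (F1) and (17) give
$$2^{-1/n}\le\|v\|_p^p+2^{-1/n}\|g_j\|_p^p+o(1),\qquad1=M\|v\|_p^p+\int K_j|g_j|^pd\sigma+o(1).$$
Hence
$$(M-2^{1/n})\|v\|_p^p+\int(K_j-1)|g_j|^pd\sigma\le o(1).$$
So $v=0$ and $\int(K_j-1)v_j^p\,d\sigma\to0$. By (F2), bounded multiples of $v_j$ give solutions $u_j$ of (9) with
$$\int_{\mathbb R}u_j^p\le C,\qquad\int_{-T_j}^{T_j}u_j^p\to0 .\tag{18}$$

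*Step 2: uniform bounds.* Constants may now depend on $M$. By (13) and (18), $u_j\le C$ for $|t|\ge1$. Apply (2), with $r=p$, to the part of the solution supported in $|t|\le1$. This gives
$$V_\theta\le\min\{u_j^*,\varepsilon_j\theta^{-\alpha}\}+C,\qquad u_j^*=\max u_j,\quad\varepsilon_j\to0 .$$
By (16), $(u_j^*)^{p-1}\le C\varepsilon_j^{1/\alpha}(u_j^*)^{p-1}+C$, so $u_j^*$ is bounded. Lemma 8 and (18) then give $\max_{[-T_j,T_j]}u_j\to0$. This contradicts Lemma 9. ∎

## 7. Proof of Theorem 2(b)

Theorem 2(a) handles any finite set of dimensions, so we may assume $n$ is large. **In this section $c,C$ depend only on $a$.**

Put $\Phi_z(\theta)=\int k_\theta(t)\cosh zt\,dt$ and $Z=\int\Phi_0^q\,d\mu$, and define
$$\bar k_\theta=k_\theta/\Phi_0(\theta),\qquad d\bar\mu=Z^{-1}\Phi_0^q\,d\mu,\qquad Q=\int\bar k_\theta*\bar k_\theta\,d\bar\mu .$$
Then $\bar\mu$ is a probability measure. The functions $\bar k_\theta$, $Q$ and the convolution powers $Q^{*j}$ are even probability densities, nonincreasing in $|t|$.

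After replacing $u$ by $Z^\alpha u$, both (9) and (14) hold with $\bar k_\theta,\bar\mu$ in place of $k_\theta,\mu$. We use this normalization for solutions. Jensen's inequality gives
$$(Q*u)^{q-1}\le Ku^{p-1}\le Q*u^{q-1}.\tag{19}$$

**Lemma 10.** For large $n$ and all $j\ge2$,
$$\frac c{n^2}\le\int t^2Q\,dt\le\int t^2\cosh(nt/8)\,Q\,dt\le\frac C{n^2},\qquad\|Q^{*j}\|_\infty\le\frac{Cn}{\sqrt j}.$$

*Proof.* Let $z=n/4$ or $z\in i\mathbb R$. Then $\Phi_z$ is real, and $|\Phi_z|\le1$ by (10). The half-space extension of $|y|^{z-\alpha}$ is $|x|^{z-\alpha}\Phi_z(\theta)$, and it solves $\operatorname{div}(x_n^a\nabla\,\cdot)=0$. With $b=(n-2)/2$, this says
$$\Phi_z''+(a\cot\theta-2b\tan\theta)\Phi_z'=(\alpha^2-z^2)\Phi_z,\qquad\Phi_z(0+)=1 .\tag{20}$$

*Upper bound.* The function $f=\Phi_z\cos^b\theta$ vanishes at $\pi/2$ and satisfies
$$f''+a\cot\theta\,f'=\big(L^2+b(b-1)\tan^2\theta\big)f,\qquad L^2=\alpha^2-z^2-b(1+a)\ge c(n+|z|)^2 .$$
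The function $e^{(|a|-L\theta)/2}$ is a supersolution for $\theta\ge|a|/L$, and it is at least $1$ for smaller $\theta$. By the maximum principle it bounds $|f|$. Thus $\int\Phi_z^2\,d\mu\le C/(n+|z|)$.

*Lower bound.* Let $\kappa=\frac12\min\{1,1-a\}$ and $g=1-(n\theta/\kappa)^\kappa$. On $(0,\kappa/n)$, the left side of (20) applied to $g$ is at least $n^2(n\theta/\kappa)^{\kappa-2}\ge\alpha^2g$. So $\Phi_0\ge g$ there, and $Z\ge c/n$.

Combining the two bounds,
$$0\le\int Q\cosh zt\,dt=Z^{-1}\int\Phi_z^2\Phi_0^{q-2}d\mu\le\frac{Cn}{n+|z|}.$$
Taking $z=n/4$ gives the upper moment bound. Taking $z$ imaginary gives $\hat Q\ge0$ and $\int\hat Q^2=2\pi\int Q^2\le Cn$.

Some interval $[-C/n,C/n]$ has $Q$-mass at least $1/2$. For $\zeta\ne0$ and small $\varepsilon$, the part of this interval where $1-\cos\zeta t\le\varepsilon\min\{1,\zeta^2/n^2\}$ has length at most $C\sqrt\varepsilon/n$. By Cauchy–Schwarz, that part has $Q$-mass at most $1/4$ if $\varepsilon$ is a small constant. Hence
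$$1-\hat Q(\zeta)\ge c\min\{1,\zeta^2/n^2\}.$$
Letting $\zeta\to0$ gives the lower moment bound. Finally,
$$\|Q^{*j}\|_\infty\le\int\hat Q^j\le Cn/\sqrt j+Cne^{-c(j-2)}\le Cn/\sqrt j .\qquad∎$$

By Lemma 10 there is $C_1=C_1(a)\ge1$ such that $\int Q\cosh2\lambda t\,dt\le1+C_1\lambda^2/n^2$ for $0\le\lambda\le n/16$. Let $R\ge2$ be fixed later, and define
$$\lambda=\lceil R\sqrt n\,\rceil,\qquad\delta=\frac{4C_1\lambda^2}{n^2},\qquad K(t)=1+\frac\delta{\cosh^2\lambda t}.$$
Since $\lambda$ is an integer, $K$ is a smooth weight on $S$. Moreover,
$$4C_1R^2\le n\delta\le16C_1R^2,\qquad\max K/\min K=1+\delta\le\big(e^{16C_1R^2}\big)^{1/n}.$$
We take $n\ge n_0(a,R)$. The constants below do not depend on $R$. Suppose a solution $u$ exists, and let $u^*=\max u$.

**Step 1: $u^*\ge e^{\alpha\delta/2}$.** Take $\chi=\tanh\lambda t$ and $\psi=\chi'$. Since $\psi''\le4\lambda^2\psi$, comparison of ordinary differential equations in $x$ gives $\psi(t+x)+\psi(t-x)\le2\psi(t)\cosh2\lambda x$. Hence
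$$\bar k_\theta*\psi\le b_\theta\psi,\qquad b_\theta:=\int\bar k_\theta(x)\cosh2\lambda x\,dx\ge1 .$$
Also $\int b_\theta^2\,d\bar\mu=\int Q\cosh2\lambda t\,dt\le1+\delta/4$.

The kernel $(\chi(s)-\chi(t))\bar k_\theta'(t-s)$ is nonnegative and symmetric, and its integral in $s$ is $(\bar k_\theta*\psi)(t)$. So Young's inequality $V^{q-1}u\le V^q/q'+u^q/q$ gives
$$\mathcal C\le\int b_\theta\int\psi\Big(\frac{V_\theta^q}{q'}+\frac{u^q}q\Big)dt\,d\bar\mu .$$
We have $b_\theta/q'\ge1/q$, and $\int\psi V_\theta^q\le b_\theta\int\psi u^q$ by Jensen's inequality. Therefore (14) yields
$$\int\Big(\frac{\psi K}{p'}-\frac{\chi K'}p\Big)u^p\,dt\le\frac1{q'}\int b_\theta^2\,d\bar\mu\int\psi u^q\,dt\le\frac{1+\delta/4}{q'}(u^*)^{1/\alpha}\int\psi u^p\,dt .$$
Now $K=1+\delta(1-\chi^2)$ and $K'=-2\delta\chi\psi$. For large $n$ we have $p\le3$, so the bracket on the left is at least $(1+\delta)\psi/p'$. Also $p'/q'=1+\frac\alpha{\beta n}\le1+\frac1n\le1+\frac\delta{16}$. Since $\delta$ is small,
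$$(u^*)^{1/\alpha}\ge\frac{1+\delta}{(1+\delta/16)(1+\delta/4)}\ge e^{\delta/2}.$$

**Step 2: $\lambda\int_Iu\le Ce^{\beta\delta/8}$ for every interval $I$ of length $1/\lambda$.** By (19), $Ku\ge K^\gamma u\ge(Q*u)^{1+\tau}$. The maximum of $(1+\delta/8)x-x^{1+\tau}$ over $x\ge0$ is $\tau\big(\frac{1+\delta/8}{1+\tau}\big)^{\beta+1}\le\tau e^{\beta\delta/8}$. Thus
$$Ku\ge(1+\delta/8)\,Q*u-\tau e^{\beta\delta/8}.\tag{21}$$

Let $G$ be the even function with $G(0)=0$ and $G'(x)=\min\{\varepsilon x,D\}$ for $x\ge0$. Put $\varphi(t)=e^{-G(\lambda(t-t_1))}$. With $G'$ evaluated at $\lambda(t-t_1)$,
$$\varphi(t+x)\ge\varphi(t)\,e^{-\lambda G'x}\big(1-\tfrac12\varepsilon\lambda^2x^2\big).$$
If $D\lambda\le n/8$, Lemma 10 gives
$$Q*\varphi\ge\big(1+(cG'^2-C\varepsilon)\delta\big)\varphi .$$
Fix $\varepsilon$ and $D$, depending only on $a$, with $C\varepsilon\le1/32$ and $cD^2\ge1$. The condition $D\lambda\le n/8$ then holds for large $n$.

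Suppose $\lambda|t_1|\ge D/\varepsilon+3$. At each $t$, either $|G'|=D$, or else $\lambda|t|\ge3$ and $K\le1+\delta/32$. In both cases $Q*\varphi\ge(K-\delta/16)\varphi$. Therefore
$$(1+\delta/8)\,Q*\varphi-K\varphi\ge\delta\varphi/20 .$$
Test (21) against $\varphi$ and use $\tau\le\delta$. This gives $\int u\varphi\le Ce^{\beta\delta/8}/\lambda$. For any $I$ we can choose an allowed $t_1$ within distance $C/\lambda$ of $I$, and then $\varphi\ge c$ on $I$. This proves Step 2.

**Step 3: $u^*\le Ce^{\beta\delta/4}$.** Let $j=\lfloor\alpha/2\rfloor$. By Lemma 10, $\|Q^{*j}\|_\infty\le C\sqrt n\le C\lambda$. Partition $\mathbb R$ into intervals of length $1/\lambda$. Since $Q^{*j}$ is even and nonincreasing in $|t|$, Step 2 gives
$$Q^{*j}*u\le Ce^{\beta\delta/8}\big(1+2\|Q^{*j}\|_\infty/\lambda\big)\le Ce^{\beta\delta/8}.$$
By (19), $u^{p-1}\le(u^*)^{1/\alpha}\,Q*u^{p-1}$. Iterating $j$ times and using $u^*\ge1$,
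$$(u^*)^{p-1}\le(u^*)^{1/2}(u^*)^{p-2}\sup\big(Q^{*j}*u\big).$$
This proves Step 3.

**Conclusion.** For large $n$ we have $\alpha/2-\beta/4\ge n/10$. So Steps 1 and 3 give $n\delta\le C_2$, where $C_2$ depends only on $a$. Fix $R$ with $4C_1R^2>C_2$. Then no solution exists for $n\ge n_0(a,R)$. ∎
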